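\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\MM}{\mathfrak M}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{The generalized Sally conjecture via Nakayama's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Mathematics Subject Classification}. Primary 13A30; Secondary 13C14, 13C15, 13C40.}

\begin{abstract}
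Let $M$ be a Cohen-Macaulay module over a Noetherian local ring. Mantero and Xie extended Sally's conjecture, on the almost Cohen-Macaulayness of $\gr_I(M)$, to $j$-stretched ideals $I$ with residual properties. We give a short proof of their theorem that treats all dimensions at once. It needs neither $j$-stretchedness nor a depth assumption on $M/IM$. The Ratliff-Rush filtrations and Hilbert coefficients of the usual proof are replaced by Nakayama's Lemma, applied at one prime in the support of a Sally module. We also prove their criterion for the Cohen-Macaulayness of $\gr_I(M)$ in a corrected form, and show by examples that the correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a $d$-dimensional Cohen-Macaulay local ring and $J$ a minimal reduction of $\m$. Following Sally \cite{S3}, one calls $R$ {\em stretched} when $(\m/J)^2$ is principal. Rings of minimal multiplicity, where $\m^2=J\m$, and of almost minimal multiplicity, where $\lambda(\m^2/J\m)=1$, are of this kind. Sally showed that $\gr_\m(R)$ is Cohen-Macaulay in the first case \cite{S1} but not always in the second \cite{S4}. {\em Sally's conjecture} states that in the second case its depth is still at least $d-1$. It was settled by Rossi and Valla \cite{RV1} and by Wang \cite{W}.

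The work of Huckaba \cite{H}, Corso, Polini and Vaz Pinto \cite{CPV}, Elias \cite{E} and Rossi \cite{R1} extended this to $\m$-primary ideals $I$. The result is that $\depth \gr_I(R)\geq d-1$ as soon as, for some $p\geq 1$,
$$J\cap I^{n+1}=JI^n\ \text{ for } 0\leq n<p \qquad\text{and}\qquad \lambda(I^{p+1}/JI^p)\leq 1 .$$
The version for modules is \cite[Theorem 4.4]{RV}. Polini and Xie \cite{PX} passed to ideals of any height, under residual conditions, for almost minimal $j$-multiplicity. Mantero and Xie \cite{MX} then introduced $j$-stretched ideals, which include the stretched $\m$-primary ideals of \cite{RV3}, and stated two theorems about them. One is a criterion for $\gr_I(M)$ to be Cohen-Macaulay \cite[Theorem 4.1]{MX}. The other is the generalized Sally conjecture \cite[Theorem 4.5]{MX}, which gives the bound above for every $p$.

The simplest earlier proof that we know in the $\m$-primary case is the streamlined form of the Rossi-Valla argument in \cite{CPV}. It reduces to dimension two by superficial elements and Sally's descent. It then computes the Hilbert coefficient $e_1$ from both the $I$-adic and the Ratliff-Rush filtration, and bounds the reduction number by a determinant argument. The proofs in \cite{PX} and \cite{MX} follow the same steps, with a further induction on residual intersections.

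In this paper we prove the generalized Sally conjecture without these steps (Theorem \ref{main}). The idea is to compare the $I$-adic filtration with the one that agrees with it up to degree $p$ and is $J$-adic afterwards. Let $F\subseteq E$ be the two extended Rees modules. The intersection conditions make $F$ Cohen-Macaulay. The length condition gives an endomorphism $\alpha$ of $E$ such that $E$ is built from $F$ by the steps $F\subseteq F+\alpha F\subseteq\cdots$, each a quotient of a polynomial ring in $d$ variables over a field. The point is that no step can be a nonzero proper quotient. This can be checked where the polynomial ring localizes to a discrete valuation ring, and there it follows from Nakayama's Lemma.

For $p=1$ the module $E/F$ is the Sally module of Vasconcelos \cite{V}, who proved that it is unmixed. Vaz Pinto \cite{Vaz} introduced its analogues for larger $p$ and related their depth to that of $\gr_I(R)$; see \cite{Ku} for a more recent use of filtrations of Sally modules. The element that defines $\alpha$ also appears in the earlier proofs, for instance in \cite{CPV}. The step that we have not found in the literature is Lemma \ref{key}.

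The Cohen-Macaulay criterion of \cite{MX} is not correct as stated. If $M/IM$ has positive dimension, then $\gr_I(M)$ can be Cohen-Macaulay although the reduction number and the index of nilpotency differ. We prove every valid implication of that criterion (Theorem \ref{CM}) and give counterexamples to the others.

The paper is organized as follows. Section 2 contains the definitions and the one fact about residual intersections that the main proof needs. Section 3 contains two results on extended Rees modules and a lemma on $j$-stretched ideals. Section 4 contains the two theorems and the examples. The whole proof of the generalized Sally conjecture consists of Lemma \ref{res}, Proposition \ref{VV}, Lemma \ref{key} and the short argument following Theorem \ref{main}.

\section{Residual conditions and $j$-stretched ideals}

In this section we set up notation and translate the residual hypotheses into two properties of a generating sequence of a reduction.

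Throughout, $(R,\m)$ is a Noetherian local ring with infinite residue field $k$, $M$ is a Cohen-Macaulay $R$-module of dimension $d\geq 1$, and $I\subseteq\m$ is an ideal. We replace $R$ by $R/\Ann M$, so that $M$ is faithful and $R$ is catenary and equidimensional. We write $\lambda$ for length and give the zero module infinite depth.

An ideal $J\subseteq I$ is a {\em reduction} of $I$ on $M$ if $I^{n+1}M=JI^nM$ for some $n\geq0$. The least such $n$ is the {\em reduction number} $r_J(I,M)$. The least $n\geq 0$ with $I^{n+1}M\subseteq JM$ is the {\em index of nilpotency} $s_J(I,M)$. Clearly $s_J(I,M)\leq r_J(I,M)$. Elements of $I$ are {\em general} if their coefficients with respect to fixed generators of $I$ have residues in a suitable dense open set. If the analytic spread $\ell(I,M)$ is $d$, then every minimal reduction has $d$ generators, and $d$ general elements generate one.

For $x_1,\dots,x_d\in I$ put $J_i=(x_1,\dots,x_i)$ and $H_i=J_iM:_MI$. One calls $H_i$ an {\em $i$-residual intersection} if $IM_\p=J_iM_\p$ for all primes $\p$ of height less than $i$. It is {\em geometric} if this equality also holds for the primes $\p\supseteq I$ of height $i$. The ideal $I$ satisfies $G_d$ on $M$ if, for each prime $\p\supseteq I$ of height $h<d$, there are $y_1,\dots,y_h\in I$ with $IM_\p=(y_1,\dots,y_h)M_\p$. It satisfies $AN^-_{d-2}$ on $M$ if $M/H$ is Cohen-Macaulay for every geometric $i$-residual intersection $H$ with $0\leq i\leq d-2$. We use the following general position statement \cite[Lemma 3.1]{PX}:
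\begin{itemize}
\item[$(*)$] If $I$ satisfies $G_d$ on $M$ and $x_1,\dots,x_d$ are general in $I$, then $H_i$ is an $i$-residual intersection for $i\leq d$, and a geometric one for $i<d$.
\end{itemize}

\begin{Setting}\label{set}
The ideal $J=(x_1,\dots,x_d)$ is a reduction of $I$ on $M$, and one of the following holds:
\begin{itemize}
\item[(I)] $\lambda(M/IM)<\infty$;
\item[(II)] $\ell(I,M)=d$, $I$ satisfies $G_d$ and $AN^-_{d-2}$ on $M$, and $x_1,\dots,x_d$ are general in $I$.
\end{itemize}
For $0\leq i<d$ we put $Z_i=(J_iM:_Mx_{i+1})/J_iM$.
\end{Setting}

The next lemma goes back to Ulrich \cite{U}; see also \cite{JU} and \cite[Lemma 3.2]{PX}. We include the proof.

\begin{Lemma}\label{res}
In Setting \ref{set}, for $0\leq i<d$:
\begin{itemize}
\item[(a)] $x_{i+1}$ is regular on $IM/J_iM$;
\item[(b)] $\depth Z_i\geq d-i$.
\end{itemize}
\end{Lemma}

\begin{proof}
In case (I) the sequence $x_1,\dots,x_d$ is $M$-regular, so $Z_i=0$ and both claims hold. In case (II) we use induction on $i$, carrying along the inequality $\depth M/J_iM\geq d-i$, which holds for $i=0$.

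Assume this inequality for some $i<d$. Then every associated prime $\p$ of $M/J_iM$ has $\dim R/\p\geq d-i$, hence $\hgt\p\leq i$. Let $\p$ be associated to the submodule $IM/J_iM$. Then $J_i\subseteq\p$ and $IM_\p\neq J_iM_\p$, so $I\not\subseteq\p$ by $(*)$. Again by $(*)$, we have $J_{i+1}M_\p=IM_\p=M_\p$, so $x_{i+1}\notin\p$. This proves (a).

If $i=d-1$, then (b) holds because $Z_i\subseteq M/J_iM$. Let $i\leq d-2$. By (a), $x_{i+1}v\in J_iM$ implies $Iv\subseteq J_iM$, so $J_iM:_Mx_{i+1}=H_i$. We obtain exact sequences
\begin{gather*}
0\to Z_i\to M/J_iM\to M/H_i\to 0,\\
0\to M/H_i\xrightarrow{\,x_{i+1}\,} M/J_iM\to M/J_{i+1}M\to 0 .
\end{gather*}
The module $M/H_i$ is Cohen-Macaulay by $AN^-_{d-2}$ and embeds in $M/J_iM$, so its depth is at least $d-i$. The first sequence now gives (b), and the second gives $\depth M/J_{i+1}M\geq d-i-1$.
\end{proof}

The rest of this section is needed only for the Cohen-Macaulay criterion.

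\begin{Definition}[\cite{MX}]
Assume $\ell(I,M)=d$, let $x_1,\dots,x_d$ be general in $I$, and put $\overline M=M/(J_{d-1}M:_MI^\infty)$. The ideal $I$ is {\em $j$-stretched} on $M$ if
$$\lambda\big(I^2\overline M/(x_dI\overline M+I^3\overline M)\big)\leq 1 .$$
One also sets $K=1+\lambda(I^2\overline M/x_dI\overline M)$.
\end{Definition}

The hypotheses of \cite[Theorem 4.1]{MX} are the following.

\begin{Setting}\label{str}
In addition to Setting \ref{set}, the elements $x_1,\dots,x_d$ are general and $I$ is $j$-stretched on $M$. In case (I) we assume $J_{d-1}M\cap I^2M\subseteq JIM$, and in case (II) we assume $\depth M/IM\geq 1$. We write $r=r_J(I,M)$ and $s=s_J(I,M)$.
\end{Setting}

\section{Structure of extended Rees modules}

In this section we prove the tools for Section 4. The first produces Cohen-Macaulay extended Rees modules, and the second controls what is added to such a module by one endomorphism.

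Assume Setting \ref{set}, and let $I^n=R$ for $n\leq0$. By a {\em filtration} we mean a family $N=(N_n)_{n\in\mathbb Z}$ of submodules $N_n\subseteq I^nM$, with equality for $n\leq 1$, such that $JN_n\subseteq N_{n+1}\subseteq N_n$. Its {\em extended Rees module} is
$$\EE(N)=\bigoplus_{n\in\mathbb Z}N_nt^n\subseteq M[t,t^{-1}] .$$
It is a module over the polynomial ring $B=R[u,T_1,\dots,T_d]$, where $u$ acts as $t^{-1}$ and $T_i$ as $x_it$. It is finite because $J$ is a reduction. Depths of $B$-modules are taken at $\MM=(\m,u,T_1,\dots,T_d)$. We write $\EE(I)$ for the module of the $I$-adic filtration. Since $u$ is regular on $\EE(I)$ with quotient $\gr_I(M)$, we have
\begin{equation}\label{gr}
\depth\gr_I(M)=\depth\EE(I)-1 .
\end{equation}

The next result is a form of the Valabrega-Valla criterion \cite{VV}. The computation of intersections in its proof is the usual one for residual ideals, as in \cite{JU,PX,MX}. Part (b) is not needed for Theorem \ref{main}.

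\begin{Proposition}\label{VV}
In Setting \ref{set}, let $N$ be a filtration and $E=\EE(N)$. Then $\depth E\geq d+1$ under either of the following conditions:
\begin{itemize}
\item[(a)] $JM\cap N_{n+1}=JN_n$ for all $n\geq 0$;
\item[(b)] $J_{d-1}M\cap N_{n+1}\subseteq JN_n$ for all $n\geq0$, and $\depth E/(T_1,\dots,T_{d-1},u)E\geq 1$.
\end{itemize}
\end{Proposition}

\begin{proof}
We first show, by induction on $n$, that
\begin{equation}\label{cap}
J_iM\cap N_{n+1}=J_iN_n\qquad\text{for } 0\leq i<d \text{ and all } n .
\end{equation}
This is clear for $n\leq 0$. Let $n\geq1$ and $z\in J_iM\cap N_{n+1}$. Either hypothesis gives $z\in JN_n$. Take the least $l\geq i$ with $z\in J_lN_n$, and suppose $l>i$. Write $z=w+x_lv$ with $w\in J_{l-1}N_n$ and $v\in N_n\subseteq IM$. Then $x_lv\in J_{l-1}M$. By Lemma \ref{res}(a) and induction, $v\in J_{l-1}M\cap N_n=J_{l-1}N_{n-1}$. Hence $z\in J_{l-1}N_n$, a contradiction.

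Put $E_i=E/(T_1,\dots,T_i)E=\bigoplus_n N_n/J_iN_{n-1}$. By \eqref{cap}, $E_i$ embeds in $(M/J_iM)[t,t^{-1}]$ for $i<d$. Under (a) it does so for $i=d$ as well. In particular $u$ is regular on these modules. So the inequality
$$\depth E_i\geq d-i+1$$
holds for $i=d$ under (a), and for $i=d-1$ under (b). We descend to $i=0$.

Let $i<d$ and assume $\depth E_{i+1}\geq d-i$. By the embedding above, the kernel of $T=T_{i+1}$ on $E_i$ is $Z_i$ in each degree $n\leq 0$. It vanishes in degrees $n\geq1$ by Lemma \ref{res}(a). So the kernel is $Z_i[u]$, which has depth at least $d-i+1$ by Lemma \ref{res}(b). For $j\leq d-i$, multiplication by $T$ on $H^j_\MM(E_i)$ factors as
$$H^j_\MM(E_i)\longrightarrow H^j_\MM(TE_i)\longrightarrow H^j_\MM(E_i).$$
The first map is injective because $H^j_\MM(Z_i[u])=0$, and the second because $H^{j-1}_\MM(E_{i+1})=0$. Every element of $H^j_\MM(E_i)$ is killed by a power of $T$, so $H^j_\MM(E_i)=0$.
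\end{proof}

We come to the main point. Recall Ischebeck's theorem \cite[Theorem 17.1]{Mat}: for finite modules $L$ and $F$ over a Noetherian local ring $A$, one has $\Ext^j_A(L,F)=0$ for $j<\depth F-\dim L$. Taking $L=A/Q$ for a prime $Q$ and localizing gives
\begin{equation}\label{isch}
\depth F_Q\geq \depth F-\dim A/Q .
\end{equation}

\begin{Lemma}\label{key}
Let $A$ be a Noetherian local ring and $P$ a prime such that $A/P$ is regular of dimension $d$. Let $F\subseteq E$ be finite $A$-modules and $\alpha$ an endomorphism of $E$. Assume that
\begin{itemize}
\item[(i)] $\depth F\geq d+1$, and $P$ contains an element regular on $E$;
\item[(ii)] $E=\sum_{j\geq0}\alpha^jF$;
\item[(iii)] $(F+\alpha F)/F$ is cyclic and killed by $P$.
\end{itemize}
Then $E/F$ has a finite filtration with all factors isomorphic to $A/P$. In particular $\depth E\geq d$.
\end{Lemma}

\begin{proof}
Put $F_j=F+\alpha F+\dots+\alpha^jF$. Then $F_{j+1}=F_j+\alpha F_j$, and $F_j=E$ for large $j$. The map $\alpha$ induces surjections $F_j/F_{j-1}\to F_{j+1}/F_j$. By (iii) all these modules are quotients of $A/P$, so $C=E/F$ is supported in $V(P)$. Let $e\geq 0$ be the least integer such that $F_{e+1}/F_e$ is a proper quotient of $A/P$. Then $C'=F_e/F$ is filtered by $e$ copies of $A/P$. All later factors vanish at $P$, so $(E/F_e)_P=0$. It suffices to show that $F_e=E$.

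Suppose not, and let $Q$ be a minimal prime of $E/F_e$. Then $Q\supsetneq P$, so $\depth F_Q\geq 2$ by \eqref{isch}. Localize at $Q$ and keep the notation. Since $\depth F\geq2$ and $\depth E\geq 1$, we have $\depth C\geq 1$. Since $C/C'$ is nonzero of finite length, it follows that $\depth C'=1$. But $\depth C'\geq\dim A/P\geq1$, so $A/P$ is a discrete valuation ring.

Choose $f$ with $Q=P+(f)$. The module $0:_Cf$ has finite length, so $f$ is regular on $C$. The kernel and cokernel of $f$ on $C/C'$ have the same length. The Snake Lemma therefore gives
$$\lambda\big(E/(F+fE)\big)=\lambda(C/fC)=\lambda(C'/fC')=e .$$
So the $e+1$ inclusions
$$F_0+fE\subseteq F_1+fE\subseteq\dots\subseteq F_{e+1}+fE$$
cannot all be strict. That is, $F_{j+1}\subseteq F_j+fE$ for some $j\leq e$. Then $F_j+fE$ contains $F$ and is stable under $\alpha$, so it equals $E$ by (ii). Nakayama's Lemma gives $F_j=E$, which contradicts $F_e\neq E$.
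\end{proof}

The last lemma of this section is used only for the Cohen-Macaulay criterion and for the last assertion of Corollary \ref{cor}. Part (a) is contained in \cite[Lemma 3.2]{PX}. Parts (b) and (c) adapt arguments of \cite{S3,RV3,MX}.

\begin{Lemma}\label{stretched}
In Setting \ref{str}:
\begin{itemize}
\item[(a)] $J_{d-1}M\cap I^2M\subseteq JIM$.
\item[(b)] $K=1+\lambda(I^2M/JIM)=\min\{n\geq 1\mid I^{n+1}M\subseteq JIM\}$. In particular $s\leq K$.
\item[(c)] Let $W=JM$ or $W=JIM$. If $I^{n+1}M\not\subseteq W$ for $1\leq n<r$, then $W\cap I^{n+1}M=JI^nM$ for all $n\geq 1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) In case (I) this is assumed. In case (II), let $0\leq i\leq d-2$. By Lemma \ref{res}, the module $Z_i$ embeds in $M/IM$ and has depth at least $2$, so the cokernel $D_i$ has positive depth. Multiplication by $x_{i+1}$ identifies $D_i$ with $J_{i+1}M/(J_iM+x_{i+1}IM)$. Moreover $J_iM\cap x_{i+1}IM=x_{i+1}J_iM\subseteq J_iIM$ by Lemma \ref{res}(a). This gives exact sequences
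$$0\to J_iM/J_iIM\to J_{i+1}M/J_{i+1}IM\to D_i\to 0 .$$
Hence $J_{d-1}M/J_{d-1}IM$ has positive depth. Its submodule $(J_{d-1}M\cap I^2M)/J_{d-1}IM$ vanishes at the primes not containing $I$, and by $(*)$ at the non-maximal primes containing $I$. So this submodule is zero.

(b) Lemma \ref{res}(a) gives $(J_{d-1}M:_MI^\infty)\cap IM=J_{d-1}M$. Together with (a), this shows that $I^2\overline M/x_dI\overline M\cong I^2M/JIM$, which is the first equality. For $n\geq 1$ put
$$V_n=I^{n+1}M/(JI^nM+I^{n+2}M).$$
By the same isomorphism, $j$-stretchedness says that $\lambda(V_1)\leq1$. So $I^2M=JIM+aIM+I^3M$ for some $a\in I$. Multiplying by $I^n$ shows that $a$ maps $V_n$ onto $V_{n+1}$. Hence $\lambda(V_n)\leq1$ for all $n$. The factors of the chain $(I^{n+1}M+JIM)_{n\geq1}$ are quotients of the $V_n$. By Nakayama's Lemma they are nonzero until the chain reaches $JIM$. This gives the second equality.

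(c) The claim is clear for $n\geq r$, and we use descending induction. Let $1\leq n<r$. By Nakayama's Lemma, $I^{n+1}M\not\subseteq W+I^{n+2}M$. So the image of $W\cap I^{n+1}M$ in $V_n$ is a proper submodule, hence zero. Therefore
$$W\cap I^{n+1}M=JI^nM+(W\cap I^{n+2}M)=JI^nM .\qedhere$$
\end{proof}

\section{The depth of $\gr_I(M)$}

In this section we prove the two theorems. We begin with the Cohen-Macaulay criterion. In \cite[Theorem 4.1]{MX}, conditions (a) and (b) below are stated to be equivalent, and equivalent to (c) when $R$ is equicharacteristic; there $K$ is identified with $s$. The last sentence of our statement covers that reading of (c). We make no assumption on the characteristic.

\begin{Theorem}\label{CM}
In Setting \ref{str}, consider the conditions:
\begin{itemize}
\item[(a)] $\gr_I(M)$ is Cohen-Macaulay;
\item[(b)] $r=s$;
\item[(c)] $I^{K+1}M=HI^KM$ for some minimal reduction $H$ of $I$ on $M$.
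\end{itemize}
In case {\rm (I)} one has {\rm (a)} $\Leftrightarrow$ {\rm (b)} $\Rightarrow$ {\rm (c)}. In case {\rm (II)} one has {\rm (b)} $\Rightarrow$ {\rm (c)} $\Rightarrow$ {\rm (a)}. In both cases, {\rm (b)} holds if and only if $I^{s+1}M=HI^sM$ for some minimal reduction $H$.
\end{Theorem}

\begin{proof}
By Nakayama's Lemma, $(y_1,\dots,y_d)I^nM=I^{n+1}M$ holds exactly when the induced linear map $(I^nM\otimes k)^d\to I^{n+1}M\otimes k$ is onto. This is an open condition on the coefficients of $y_1,\dots,y_d\in I$. So the general reduction $J$ has the least reduction number among all minimal reductions, as in \cite{T}. This proves the last assertion and shows that (c) means $r\leq K$. Since $s\leq K$, (b) implies (c).

If (b) holds, then Lemma \ref{stretched}(c) with $W=JM$ gives $JM\cap I^{n+1}M=JI^nM$ for all $n\geq0$. Now (a) follows from Proposition \ref{VV}(a) and \eqref{gr}.

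Assume (a) in case (I). The initial forms of $x_1,\dots,x_d$ are a system of parameters of $\gr_I(M)$, hence a regular sequence on it. By the Valabrega-Valla criterion (\cite{VV}, \cite[Theorem 1.1]{RV}), this forces $JM\cap I^{n+1}M=JI^nM$ for all $n$. Taking $n=s$ gives $r\leq s$, which is (b).

Finally, assume (c) in case (II). By Lemma \ref{stretched}(b) and (c), we have $JIM\cap I^{n+1}M=JI^nM$ for $n\geq 1$. With Lemma \ref{stretched}(a), this gives $J_{d-1}M\cap I^{n+1}M\subseteq JI^nM$ for $n\geq0$, so \eqref{cap} holds for the $I$-adic filtration. By Proposition \ref{VV}(b), it remains to show that $\MM$ kills no nonzero homogeneous element of
$$Y=\EE(I)/(T_1,\dots,T_{d-1},u)\EE(I)=\bigoplus_{n\geq0} I^nM/(I^{n+1}M+J_{d-1}I^{n-1}M).$$
In degree $0$ this is the hypothesis $\depth M/IM\geq1$. Let $n\geq 1$, and suppose that $T_d$ kills the class of $v\in I^nM$. Then $x_dv$ is congruent modulo $J_{d-1}I^nM$ to an element of $JIM\cap I^{n+2}M=JI^{n+1}M$. So $x_d(v-v')\in J_{d-1}M$ for some $v'\in I^{n+1}M$. By Lemma \ref{res}(a) and \eqref{cap}, we get $v-v'\in J_{d-1}M\cap I^nM=J_{d-1}I^{n-1}M$. Hence the class of $v$ is zero.
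\end{proof}

The next two examples, both with $M=R$, show that none of the remaining implications holds. The ideal in the first one is taken from \cite[Example 2.9]{MX}.

\begin{Example}
Let $R=k[\![z^3,z^4,z^5]\!]\subseteq V=k[\![z]\!]$ and $I=(z^3,z^4)$. A general $x\in I$ is $z^3$ times a unit of $V$. Hence $I^2=z^6V\subseteq xR$, $I^3=xI^2$, and $\lambda(I^2/xI)=\lambda(z^3V/I)=1$. We are in case (I) of Setting \ref{str}, with $s=1$ and $r=K=2$. So (c) holds, while (b), and therefore (a), fails.
\end{Example}

\begin{Example}\label{counter}
Let $d\in\{1,2\}$, write $y_0=y_1+\dots+y_d$, and put
$$S=k[y_1,\dots,y_d,a_0,\dots,a_d]/(y_0a_0-a_0^2,\ y_1a_1,\dots,y_da_d).$$
Let $R$ be the localization of $S$ at its homogeneous maximal ideal and $I=(a_0,\dots,a_d)$. Then we are in case (II) of Setting \ref{str}, the ring $\gr_I(R)$ is Cohen-Macaulay, and
$$s=1,\qquad K=2,\qquad r=d+1 .$$
So (a) and (c) hold and (b) fails for $d=1$, while (a) holds and both (b) and (c) fail for $d=2$.
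\end{Example}

\begin{proof}
The ring $S$ is a complete intersection with Hilbert series $(1+z)^{d+1}/(1-z)^d$, and $\gr_I(S)$ has the same series for the total degree. Since $a_0^2a_1\cdots a_d=y_0a_0a_1\cdots a_d=0$, the ring $\gr_I(S)$ is a quotient of
$$\Gamma=k[y_1,\dots,y_d,X_0,\dots,X_d]/(y_0X_0,\dots,y_dX_d,\ X_0^2X_1\cdots X_d).$$
Filter $\Gamma$ by ideals, adjoining the monomials $\prod_{i\in\sigma}X_i$, for $\sigma\subseteq\{0,\dots,d\}$, one at a time in order of decreasing degree. The factor belonging to $\sigma$ is killed by $y_i$ for $i\in\sigma$ and by $X_i$ for $i\notin\sigma$. For the full set it is also killed by $X_0$. Any $d$ of the forms $y_0,\dots,y_d$ are independent, so each factor is a quotient of a polynomial ring in $d$ variables, generated in degree $|\sigma|$. Comparing Hilbert series shows that every factor is such a polynomial ring and that $\gr_I(S)=\Gamma$. Thus $\gr_I(R)$ is Cohen-Macaulay. Its special fiber is $k[X_0,\dots,X_d]/(X_0^2X_1\cdots X_d)$, so $\ell(I,R)=d$ and $r=d+1$.

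The ring $R/I$ is regular of dimension $d$. Since $R$ is Gorenstein, $R/(0:I)$ is Cohen-Macaulay by linkage \cite{PS}, which gives $AN^-_{d-2}$. Let $\p\supseteq I$ be a non-maximal prime. Then $a_i$ vanishes in $R_\p$ whenever $y_i\notin\p$. The $y_i$ lying in $\p$ are independent, so there are at most $\hgt\p$ of them. This gives $G_d$.

A general $J$ has the form $(a_1-\beta_1a_0,\dots,a_d-\beta_da_0)$ with units $\beta_i$. Modulo $J$ we have $y_ia_0=0$ for all $i$, and hence $a_0^2=0$. So $\m a_0\subseteq J$. It follows that $I^2=JI+(a_0^2)\subseteq J$ and $\lambda(I^2/JI)\leq 1$. In particular $I$ is $j$-stretched. Since $r\geq2$, we conclude that $s=1$ and, by Lemma \ref{stretched}(b), that $K=2$.
\end{proof}

We now prove the generalized Sally conjecture. The statement of \cite[Theorem 4.5]{MX} is the special case in which $J$ is general, $I$ is $j$-stretched and, in case (II), $\depth M/IM\geq1$.

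\begin{Theorem}\label{main}
In Setting \ref{set}, assume that for some integer $p\geq 1$
\begin{itemize}
\item[(a)] $JM\cap I^{n+1}M=JI^nM$ for $0\leq n\leq p-1$;
\item[(b)] $\lambda(I^{p+1}M/JI^pM)\leq 1$.
\end{itemize}
Then $\depth\gr_I(M)\geq d-1$.
\end{Theorem}

\begin{proof}
Define a filtration by $N_n=I^nM$ for $n\leq p$ and $N_n=J^{n-p}I^pM$ for $n\geq p$. Put $F=\EE(N)\subseteq E=\EE(I)$. The equality $JM\cap N_{n+1}=JN_n$ holds for $0\leq n<p$ by (a), and for $n\geq p$ because $N_{n+1}=JN_n$. So $\depth F\geq d+1$ by Proposition \ref{VV}(a).

By (b) there is an element $a\in I$ with $I^{p+1}M=(J,a)I^pM$. Let $\alpha$ be multiplication by $at$ on $E$. Since $I^{p+n}M=(J,a)^nI^pM$ for all $n\geq0$, we have $E=\sum_j\alpha^jF$.

The module $(F+\alpha F)/F$ vanishes in degrees at most $p$. In degree $p+1+n$, for $n\geq0$, it equals $J^nI^{p+1}M/J^{n+1}I^pM$. It is therefore generated by its lowest component $I^{p+1}M/JI^pM$. By (b), it is cyclic and killed by $P=(\m,u)$.

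Finally, $u\in P$ is regular on $E$, and $B/P=k[T_1,\dots,T_d]$. After localizing at $\MM$, Lemma \ref{key} gives $\depth E\geq d$. We conclude by \eqref{gr}.
\end{proof}

Taking $p=1$, we recover the theorems of Rossi-Valla, Wang and Polini-Xie.

\begin{Corollary}[\cite{RV1,W,PX}]\label{cor}
In Setting \ref{set}, if $\lambda(I^2M/JIM)\leq1$, then $\depth\gr_I(M)\geq d-1$. This applies to the maximal ideal of a Cohen-Macaulay local ring of almost minimal multiplicity. It also applies in case {\rm (II)} when $\depth M/IM\geq 1$ and $I$ has almost minimal $j$-multiplicity on $M$, that is, $K\leq 2$.
\end{Corollary}

\begin{proof}
Condition (a) of Theorem \ref{main} is automatic for $p=1$. In the last case $I$ is $j$-stretched, and $\lambda(I^2M/JIM)=K-1$ by Lemma \ref{stretched}(b).
\end{proof}

\end{document}
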